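# On statistical signature inversion problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The signature of a path in $\mathbb R^d$, $d\ge2$, is the sequence of its iterated integrals. By a theorem of Hambly and Lyons it determines a path of finite length up to tree-like pieces. We prove a quantitative form of this theorem which is uniform over all paths of bounded length. The first $N$ levels of the signature, known up to an error $N^{-3N}$, determine the path to within $N^{-\delta}$ for every $\delta<1/2$. For $p$-rough paths the same holds with $\delta<1/(p+1)$, and for paths with an Ahlfors regular trace it holds with $\delta<1$. When the signature is observed in Gaussian white noise of size $\varepsilon$, a posterior mode then recovers the path at the rate $\log(1/\varepsilon)^{-\delta}$. No estimator attains an exponent above $1$. The minimax rate is therefore logarithmic, and on the regular classes its exponent is exactly $1$.

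## 1 Introduction

Let $d\ge2$. By a *path* we mean a Lipschitz map $\gamma:[0,1]\to\mathbb R^d$ with $\gamma_0=0$. Its *signature* is the sequence $S(\gamma)=(S^n(\gamma))_{n\ge0}$, where $S^0=1$ and
$$S^n(\gamma)=\int_{0<t_1<\dots<t_n<1}d\gamma_{t_1}\otimes\dots\otimes d\gamma_{t_n}\in(\mathbb R^d)^{\otimes n}.$$
It belongs to the Hilbert space $\mathbb H=\bigoplus_{n\ge0}(\mathbb R^d)^{\otimes n}$, with norm $\|\cdot\|$. We write $S_N(\gamma)$ for its projection onto the levels $n\le N$. The parameter spaces are
$$\Gamma_\infty=\{\gamma:\operatorname{Lip}(\gamma)\le1\},$$
$$\Gamma_\kappa=\big\{\gamma\in\Gamma_\infty:\ \mathcal H^1\big(\gamma([0,1])\cap B(x,s)\big)\le\kappa s\ \text{ for all }x\in\mathbb R^d,\ s>0\big\},$$
where $\mathcal H^1$ is one-dimensional Hausdorff measure. Up to parametrisation, $\Gamma_\infty$ consists of all paths of length at most one. For suitable $\kappa<\infty$, the class $\Gamma_\kappa$ contains those which are monotone, those which are polygonal with a bounded number of edges, and those whose unit tangent has a given modulus of continuity. Self-intersections and retracing are allowed in every class.

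The signature does not see parametrisation, and it does not see excursions that are exactly retraced. A loss function has to ignore these as well. We use the area swept out in deforming one path into another (cf. [5]):
$$\rho(\gamma,\gamma')=\inf_H\Big\{\int_{[0,1]^2}|\partial_sH\wedge\partial_tH|\,ds\,dt+\int_0^1|\partial_sH(s,1)|\,ds\Big\}.\tag{1}$$
The infimum is over Lipschitz maps $H:[0,1]^2\to\mathbb R^d$ with $H(0,\cdot)=\gamma$, $H(1,\cdot)=\gamma'$ and $H(\cdot,0)=0$. This pseudo-metric vanishes exactly when the signatures agree (Appendix A).

The *signature inversion problem* is to recover $\gamma$ from $S(\gamma)$. The forward map is non-linear. Its fibres were described by Chen for piecewise regular paths, and by Hambly and Lyons in general.

**Theorem** (Chen [8]; Hambly and Lyons [14]). *$S(\gamma)=S(\gamma')$ if and only if $\gamma$, followed by $\gamma'$ run backwards, is tree-like.*

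A path is tree-like if it factors through a loop in a real tree. Boedihardjo, Geng, Lyons and Yang [3] extended the theorem to weakly geometric rough paths.

In applications only finitely many levels are available, and only to finite precision, so one needs to know how much of the path they determine. Hambly and Lyons gave quantitative results for lattice paths and for paths of bounded curvature. Lyons and Xu gave inversion procedures for piecewise linear paths [21] and for paths that are $C^1$ at unit speed [22]. The latter comes with an error bound in terms of the modulus of continuity of the derivative. Monotone paths are treated in [6], and a further algorithm is given in [7]. Following an idea of Le Jan and Qian [18], Geng [12] reconstructed a general tree-reduced rough path, but from its entire signature and without a rate. Qualitative continuity properties are studied in [4]. As far as we know, no explicit modulus of continuity for the inverse map has been available over all paths of bounded length, or for rough paths. Our first theorem provides one.

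Let $G_h$ be the union of the edges of the lattice $h\mathbb Z^d$. Two paths in $G_h$ are *equivalent* if they are homotopic within $G_h$ with fixed endpoints, that is, if they agree once all backtracking is erased. For $p\ge1$ the rough path norm of $\gamma$ is given by
$$\|\gamma\|_p^p=\sup_{t_0<\dots<t_m}\ \sum_{j}\ \max_{1\le n\le\lfloor p\rfloor}\big|S^n(\gamma|_{[t_j,t_{j+1}]})\big|^{p/n}.$$
In particular $\|\gamma\|_1$ is the length.

**Theorem 1.** *Let $N\ge1$, put $h=N^{-\delta}$, and suppose that*
$$\|S_N(\gamma)-S_N(\gamma')\|\le N^{-3N}.\tag{2}$$

*A. Let $p\ge1$, $R\ge1$ and $0<\delta<1/(p+1)$. If $\|\gamma\|_p,\|\gamma'\|_p\le R$, there are equivalent paths $\alpha,\alpha'$ in $G_h$, of length at most $Ch^{1-p}$, such that*
$$\|\gamma-\alpha\|_\infty+\|\gamma'-\alpha'\|_\infty\le Ch.$$
*Here $C=C(d,p,R,\delta)$.*

*B. If $\gamma,\gamma'\in\Gamma_\kappa$ with $\kappa<\infty$, the same conclusion holds with $p=1$, any $0<\delta<1$, and $C=C(d,\kappa,\delta)$.*

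*Put $\delta_\infty=1/2$, and $\delta_\kappa=1$ for $\kappa<\infty$. Then in particular (2) implies*
$$\rho(\gamma,\gamma')\le C(d,\kappa,\delta)\,N^{-\delta}\qquad\text{for }\gamma,\gamma'\in\Gamma_\kappa,\quad 0<\delta<\delta_\kappa.\tag{3}$$

The constant in part A does not depend on the lengths of the paths. The estimate therefore passes to rough paths (Corollary 5).

Now let $P^\gamma_\varepsilon$ be the law of $S(\gamma)$ observed in Gaussian white noise of size $\varepsilon$, as defined in Section 2. The next two theorems describe the statistical problem.

**Theorem 2.** *Let $0<\kappa\le\infty$ and $0<\delta<\delta_\kappa$. There are an estimator $\hat\gamma=\hat\gamma_\varepsilon(Y)$ and a constant $C=C(d,\kappa,\delta)$ such that*
$$\sup_{\gamma\in\Gamma_\kappa}P^\gamma_\varepsilon\big(\rho(\hat\gamma,\gamma)>C\log(1/\varepsilon)^{-\delta}\big)\to0\quad\text{as }\varepsilon\to0.$$

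**Theorem 3.** *Let $5\le\kappa\le\infty$. There is $c>0$ such that, for all small $\varepsilon$,*
$$\inf_{\tilde\gamma}\sup_{\gamma\in\Gamma_\kappa}P^\gamma_\varepsilon\Big(\rho(\tilde\gamma,\gamma)>\frac{c}{\log(1/\varepsilon)\log\log(1/\varepsilon)}\Big)>\frac14,$$
*where $\tilde\gamma$ ranges over all estimators.*

For $5\le\kappa<\infty$ the minimax rate is thus $\log(1/\varepsilon)^{-1+o(1)}$. Over all paths of bounded length the exponent lies between $1/2$ and $1$, and we do not determine it.

We follow the method that Abraham and Nickl [1] developed for the Calderón problem. Their key observation is that the data can be replaced by a low-dimensional projection at negligible cost. The noise is then easy to remove, a stability estimate gives the rate, and an instability estimate shows that a logarithmic rate is unavoidable. For the Calderón problem the two estimates were known from work of Alessandrini [2] and Mandache [23]. For the signature we have to prove both, and low rank approximation enters the proof of stability itself.

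Section 2 describes the noise model and Section 3 constructs the estimator. Section 4 contains two further consequences and some remarks. The proofs are in Section 5, and the properties of $\rho$ are in Appendix A.

## 2 Noise model and truncated signatures

Let $\mathbb W$ be a Gaussian white noise on $\mathbb H$. We observe
$$Y=S(\gamma)+\varepsilon\mathbb W,\tag{4}$$
and write $P_\varepsilon^\gamma$ for the law of $Y$. In coordinates, each iterated integral is measured with an independent $N(0,\varepsilon^2)$ error. The distance $\|S(\gamma)-S(\gamma')\|$, which governs the information in (4), is also the one induced by the signature kernel of machine learning [16].

In practice one keeps only the projection of (4) onto the first $N$ levels,
$$Y_N=S_N(\gamma)+\varepsilon\mathbb W_N.\tag{5}$$
This vector has dimension $m_N\le2d^N$. For small $\varepsilon$ set
$$N_\varepsilon=\Big\lfloor\frac{\log(1/\varepsilon)}{10\log\log(1/\varepsilon)}\Big\rfloor.$$
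For $N\le N_\varepsilon$ we then have
$$m_N\le\varepsilon^{-o(1)},\qquad N^{-3N}\ge\varepsilon^{3/10}.\tag{6}$$
The upper bound uses only $Y_{N_\varepsilon}$, and the lower bound is proved for the full observation (4). Theorems 2 and 3 therefore also hold in model (5) for every $N\ge N_\varepsilon$.

## 3 The Bayesian approach to noisy signature inversion

### 3.1 Prior construction

We use a uniform prior on a net, as in [13]. Choose $\mathcal N\subset\Gamma_\kappa$ so that the points $S_N(\gamma)$, $\gamma\in\mathcal N$, form a maximal $\sqrt\varepsilon$-separated subset of $S_N(\Gamma_\kappa)$. Since $\|S(\gamma)\|\le e$ on $\Gamma_\infty$, a volume comparison gives
$$\log|\mathcal N|\le m_N\log(1+2e/\sqrt\varepsilon).\tag{7}$$
Let $\Pi$ be the uniform distribution on $\mathcal N$. In model (5) the posterior is
$$\Pi(\{\gamma\}\mid Y_N)\ \propto\ \exp\big(-\|Y_N-S_N(\gamma)\|^2/(2\varepsilon^2)\big),\qquad\gamma\in\mathcal N.$$
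Let $\hat\gamma$ be its mode, with ties broken by a fixed ordering of $\mathcal N$.

### 3.2 Posterior contraction result

**Theorem 4.** *Let $0<\kappa\le\infty$ and $0<\delta<\delta_\kappa$. There is $C=C(d,\kappa,\delta)$ such that the following holds for all small $\varepsilon$, all $1\le N\le N_\varepsilon$ and all $\gamma^*\in\Gamma_\kappa$. With $P^{\gamma^*}_\varepsilon$-probability at least $1-\sqrt\varepsilon$,*
$$\Pi\big(\rho(\gamma,\gamma^*)>CN^{-\delta}\mid Y_N\big)\le e^{-1/\varepsilon}\qquad\text{and}\qquad\rho(\hat\gamma,\gamma^*)\le CN^{-\delta}.$$

Theorem 2 follows by taking $N=N_\varepsilon$ and increasing $\delta$ slightly to absorb the iterated logarithm.

## 4 Concluding remarks

**Remark 1** (Rough paths). A weakly geometric $p$-rough path can be viewed as a continuous path in the vector space $E=\bigoplus_{n=1}^{\lfloor p\rfloor}(\mathbb R^d)^{\otimes n}$; see [11]. Theorem 1A gives a quantitative counterpart of the uniqueness theorem in [3].

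**Corollary 5.** *Let $\mathbf X,\mathbf X'$ be weakly geometric $p$-rough paths of $p$-variation at most $R$ whose signatures satisfy (2), and let $0<\delta<1/(p+1)$. Then $\mathbf X$ and $\mathbf X'$ are within uniform distance $C(d,p,R,\del)N^{-\delta}$ of two equivalent paths in a grid of $E$.*

**Remark 2** (A rate for universal approximation). Signatures are used as features because linear functionals of $S$ approximate continuous functionals of the path (see [17, 4]). The usual proof is by the Stone–Weierstrass theorem and gives no rate. Our construction gives one, without adding a time coordinate to the path.

**Corollary 6.** *Let $0<\delta<1/2$, and let $F:\Gamma_\infty\to\mathbb R$ satisfy $|F(\gamma)-F(\gamma')|\le\rho(\gamma,\gamma')$. For every $N\ge1$ there is a linear functional $\ell_N$ with*
$$\sup_{\gamma\in\Gamma_\infty}|F(\gamma)-\ell_N(S_N(\gamma))|\le C(d,\delta)N^{-\delta}.$$

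**Remark 3** (Sharpness). The paths used for Theorem 3 also show that (3) fails for every $\delta>1$ when $\kappa\ge5$; see the end of Section 5.6. The exponent $1/(p+1)$ arises because our proof uses about $h^{-p}$ successive integrations, each against a polynomial of degree about $1/h$. We do not know whether it can be improved.

**Remark 4** (Computation and other losses). The estimator requires a search over $\mathcal N$, and we make no claim that it can be computed efficiently. For $C^1$ paths, the procedure of [22] also recovers the derivative. That cannot be done uniformly over our classes.

## 5 Proofs

The main step is Theorem 1A. We transport a unit vector along the path, in a Hilbert space indexed by the free group on $d$ generators. The transport is designed so that the final vector is concentrated on reduced words of grid paths that follow $\gamma$. A low rank approximation then shows that this vector is almost a linear function of $S_N(\gamma)$. Two paths satisfying (2) thus produce almost the same unit vector, and so they share a word.

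Reading a sequence of visited cells from the signature is the idea of [18] and [12]. Developing a path into a group of isometries is used in [14], and unitary developments in [9]. The connection below is Kato's adiabatic one [15]. Lemma 8 is a form of the infinite-repetition argument familiar from Kuiper's theorem [19]. Section 5.4 uses the radial projections of Federer and Fleming [10]. The statistical arguments follow the scheme of [1].

Constants $C,c>0$ may change from line to line. They depend only on the parameters named in the statement being proved.

### 5.1 Iterated integrals

We use three standard facts; see [20].

- A path of length $\ell$ satisfies $|S^n|\le\ell^n/n!$.
- The signature of a concatenation is the tensor product of the signatures, and reversing a path inverts its signature.
- (*Shuffle rule.*) Consider the integral of $d\gamma^{i_1}_{t_1}\cdots d\gamma^{i_m}_{t_m}$ over a subset of $[0,1]^m$ defined by inequalities between the variables. Splitting according to the order of the variables shows that it is a sum of at most $m!$ coordinates of $S^m(\gamma)$.

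Let $A=\sum_iA_i(x)\,dx^i$ be a one-form with values in the bounded operators on a complex Hilbert space. For a Lipschitz curve $x$ put $I_0=1$ and
$$I_n(A,x)=\int_{t_1<\dots<t_n}A(dx_{t_n})\cdots A(dx_{t_1}),\qquad U(A,x)=\sum_{n\ge0}I_n(A,x).$$
Then $U(A,x)$ is the final value of the solution of $dU=A(dx_t)U$ started at the identity. It is unitary if the $A_i$ are skew-adjoint. If $x$ is cut into consecutive pieces $x^{(1)},\dots,x^{(M)}$, then
$$I_n(A,x)=\sum_{n_1+\dots+n_M=n}I_{n_M}(A,x^{(M)})\cdots I_{n_1}(A,x^{(1)}).\tag{8}$$

The next lemma combines Lyons' theorems on the integration of one-forms and on the extension of multiplicative functionals [20, Theorems 4.12 and 3.7]. For $p=1$ it is immediate.

**Lemma 7** (Lyons). *Suppose $\|x\|_p\le1$. Suppose also that $A$ and its derivatives up to order $\lfloor p\rfloor+1$ are bounded by $K$ on the ball of radius $2$ about the initial point of $x$. Then*
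$$\sum_{n\ge0}2^n\|I_n(A,x)\|\le C(d,p,K).$$

### 5.2 A field of projections over the free group

Let $\mathcal K=\ell^2(\mathbb N)$. A *loop* is a Laurent polynomial $f(\zeta)$ with coefficients in $B(\mathcal K)$ that is unitary for $|\zeta|=1$. Write $f\simeq g$ if $f$ and $g$ are joined by a smooth family of loops $(f_s)_{0\le s\le1}$, of bounded degree, which is constant for $s$ near $0$ and near $1$. The equivalence classes form a group under multiplication.

**Lemma 8.** *$\zeta\cdot1\simeq1$.*

*Proof.* For a projection $E$ of infinite rank and corank, put $f_E=\zeta E+(1-E)$. Any two such projections are conjugate by a unitary $e^{iB}$ with $B$ bounded and self-adjoint. Conjugating by $e^{isB}$ shows that all the $f_E$ lie in a single class $\mathfrak c$.

Choose orthogonal projections $E,E'$ such that $E$, $E'$ and $E+E'$ all have infinite rank and corank. Then $f_{E+E'}=f_Ef_{E'}$, so $\mathfrak c=\mathfrak c^2$ and $\mathfrak c$ is trivial. Finally, $\zeta\cdot1=f_Ef_{1-E}$. ∎

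Let $\mathbb F$ be the free group on $a_1,\dots,a_d$. Let $z=(z_1,\dots,z_d):\mathbb F\to\mathbb Z^d$ be the homomorphism sending $a_i$ to the $i$-th unit vector. The Cayley tree of $\mathbb F$, with edges $\{w,wa_i\}$, is the universal cover of $G_1$. A path in $G_1$ ending at a vertex thus has a reduced word, and two such paths are equivalent exactly when their words agree.

We work on $\ell^2(\mathbb F)\otimes\mathcal M$, where $\mathcal M$ is an auxiliary Hilbert space. Operators $X$ on this space have blocks $X_{ww'}\in B(\mathcal M)$. A *local field* is a smooth operator-valued function $X(x)$ on $\mathbb R^d$ with two properties:

- $X$ and each of its derivatives are bounded;
- for some finite $r$, $X(x)_{ww'}=0$ whenever $w$ and $w'$ are more than $r$ apart in the tree.

Sums, products and adjoints of local fields are local.

**Lemma 9.** *For a suitable $\mathcal M$ there is a local field $Q$ of orthogonal projections with the following properties. The range of $Q(x)$ is supported on $\{w:|z(w)-x|_\infty\le1\}$, and $Q(0)$ is the projection onto the vectors supported on $\{w:z(w)=0\}$.*

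*Proof.* We localise one coordinate at a time. For $i=0,\dots,d$ we construct a local field of projections $Q_i$ and local fields $X_j$, $i<j\le d$, such that:

(a) The range of $Q_i(x)$ is supported on words with $|z_l(w)-x_l|\le1$ for all $l\le i$. Moreover, $Q_i(0)$ is the projection onto the words with $z_1=\dots=z_i=0$.

(b) $Q_i$ preserves the value of $z_l$ for every $l>i$.

(c) $X_j^*X_j=X_jX_j^*=Q_i$. The operator $X_j$ raises $z_j$ by one and preserves $z_l$ for $l>i$, $l\ne j$.

For $i=0$ take $\mathcal M=\mathbb C$ and $Q_0=1$, and let $X_j$ be induced by $w\mapsto wa_j$.

Suppose stage $i<d$ is complete. Replace $\mathcal M$ by $\mathcal M\otimes\mathcal K$, letting the existing fields act trivially on the new factor. Put $X=X_{i+1}$, and let $E_k$ be the projection onto the words with $z_{i+1}=k$. Fix a smooth function $\theta$ on $[0,1]$ that equals $0$ near $0$ and $\pi/2$ near $1$. For $x_{i+1}=k+s$ with $k\in\mathbb Z$ and $0\le s\le1$, define
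$$V=\big(\cos\theta(s)+\sin\theta(s)\,X\big)Q_iE_k,\qquad Q_{i+1}=VV^*.$$
The two summands of $V$ have orthogonal ranges, so $V^*V=Q_iE_k$ and $Q_{i+1}$ is a projection. Near $s=0$ it equals $Q_iE_k$. Near $s=1$ it equals $XQ_iE_kX^*=Q_iE_{k+1}$. Hence $Q_{i+1}$ is a local field, and it satisfies (a) and (b).

It remains to define the new shifts. For $j>i+1$, the commutator
$$u_j=X_j^*X^*X_jX$$
is unitary on the range of $Q_i$ and preserves $z_l$ for every $l>i$. By Lemma 8 there is a family of loops $f_s(\zeta)=\sum_m\zeta^mB_m(s)$ with $f_s=1$ near $s=0$ and $f_s=\zeta$ near $s=1$. Put $f_s(u_j)=\sum_mu_j^m\otimes B_m(s)$, where $u_j^0=Q_i$ and the $B_m(s)$ act on the new factor $\mathcal K$. This operator is unitary on the range of $Q_i$. Set
$$X_j'=V\,X_j\,f_s(u_j)\,V^*.$$
Near $s=0$ we have $X_j'=X_jE_k$. Near $s=1$ we have
$$X_j'=XX_ju_jX^*E_{k+1}=X_jE_{k+1}.$$
The definitions on consecutive intervals therefore fit together to give a local field. Since $X_jf_s(u_j)$ commutes with $E_k$, the field $X_j'$ satisfies (c) at stage $i+1$. Finally take $Q=Q_d$. ∎

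From now on, $A$ denotes the one-form with coefficients
$$A_i=(\partial_iQ)Q-Q(\partial_iQ).$$
These are skew-adjoint local fields. There is $r=r(d)$ such that
$$A_i(x)_{ww'}\ne0\quad\Longrightarrow\quad\operatorname{dist}(w,w')\le r,\quad|z(w)-x|_\infty\le1,\quad|z(w')-x|_\infty\le1.\tag{9}$$
Differentiating $Q^2=Q$ gives $Q(\partial_iQ)Q=0$, and hence $A_iQ-QA_i=\partial_iQ$. If $dU_t=A(dx_t)U_t$ and $U_0=1$, it follows that $Q(x_t)U_t-U_tQ(x_0)$ solves the same linear equation with initial value zero. Thus, for a curve $x$ from $x_0$ to $x_1$,
$$Q(x_1)\,U(A,x)=U(A,x)\,Q(x_0).\tag{10}$$

### 5.3 Low rank approximation and inverse continuity

Fix $p,R,\delta$ as in Theorem 1A, and let $h=N^{-\delta}$. Let $v_0$ be a unit vector supported on the empty word, so that $Q(0)v_0=v_0$. For a path with $\|\gamma\|_p\le R$, define the unit vector
$$v(\gamma)=U(A,\gamma/h)\,v_0.$$
Let $\mathcal W(\gamma)\subset\mathbb F$ be the set of reduced words of those paths $\alpha$ in $G_h$ that end at a vertex, have length at most $C_0h^{1-p}$, and satisfy $\|\alpha-\gamma\|_\infty\le C_0h$.

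**Lemma 10.** *If $C_0$ and $N$ are large enough, depending on $d,p,R,\delta$, the following hold whenever $\|\gamma\|_p\le R$.*

*a. The vector $v(\gamma)$ is within $h$ of a vector supported on $\mathcal W(\gamma)$.*

*b. There is a real-linear map $L$, independent of $\gamma$, with $\|L\|\le N^{2N}$ and $\|v(\gamma)-LS_N(\gamma)\|\le h$.*

*Proof.* Put $x=\gamma/h$ and $M=\lceil(R/h)^p\rceil$. The $p$-th power of the rough path norm is continuous and superadditive as a function of the time interval. We can therefore choose $0=t_0<\dots<t_M=1$ so that each piece $x^{(m)}=x|_{[t_{m-1},t_m]}$ has norm at most $1$. Lemma 7 applies to every piece.

*Part a.* By (10), $v(\gamma)$ is the sum over $n_1,\dots,n_M\ge0$ of the vectors
$$Q(x_{t_M})I_{n_M}(A,x^{(M)})\cdots Q(x_{t_1})I_{n_1}(A,x^{(1)})\,v_0.\tag{11}$$
By Lemma 7, the terms with $\sum n_m>C_1M$ have total norm at most $C^M2^{-C_1M}$. For large $C_1$ this is at most $2^{-M}\le h$.

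Consider one of the remaining terms, and let $w$ be a word in its support. There are words $w_0,\dots,w_M$, with $w_0$ empty and $w_M=w$, such that $|z(w_m)-x_{t_m}|_\infty\le1$ and the block $I_{n_m}(A,x^{(m)})_{w_mw_{m-1}}$ is non-zero. By (9), $w_{m-1}$ is joined to $w_m$ by at most $rn_m$ edges of the tree, whose images in $G_1$ lie within distance $C$ of $x_{t_m}$.

Run through these edges during $[t_{m-1},t_m]$, project to $G_1$, and multiply by $h$. The resulting path in $G_h$ has reduced word $w$ and length at most $rC_1Mh$. It stays within $Ch$ of $\gamma$. Hence $w\in\mathcal W(\gamma)$.

*Part b.* We first replace $A$ by a polynomial. Choose $\eta>0$ with $\delta(p+1+\eta)<1$, and put $\Lambda=h^{-\eta}$. Let $k$ be a real Schwartz function whose Fourier transform is supported in the unit ball and equals $1$ near the origin. Set $A^\flat=A*\Lambda^dk(\Lambda\,\cdot)$. All derivatives of $A$ are bounded, so for every $q$,
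$$\|A^\flat-A\|_{C^{\lfloor p\rfloor+1}}\le C_q\Lambda^{-q}.$$
By Bernstein's inequality, the directional derivatives of $A^\flat$ of order $n$ are bounded by $C\Lambda^n$.

Let $\tilde A$ be the Taylor polynomial of $A^\flat$ at the origin, of degree $D=\lceil C_2\Lambda/h\rceil$. Its values are skew-adjoint. If $C_2$ is large, Taylor's formula gives
$$\|\tilde A-A\|_{C^{\lfloor p\rfloor+1}(B(0,3R/h))}\le h^{p+2}$$
for all large $N$.

For each $m$, the function $\zeta\mapsto U\big(A+\zeta(\tilde A-A),x^{(m)}\big)$ is entire. By Lemma 7 it is bounded by $C$ on the disc $|\zeta|\le h^{-p-2}$. The Schwarz lemma gives
$$\|U(\tilde A,x^{(m)})-U(A,x^{(m)})\|\le Ch^{p+2}.$$
All these operators are unitary, so the errors on the $M$ pieces add up:
$$\|U(\tilde A,x)-U(A,x)\|\le CMh^{p+2}\le h/2.$$

Next we truncate the series. By (8) and Lemma 7, $\sum_n2^n\|I_n(\tilde A,x)\|\le C^M$. With $n_0=\lceil C_3M\rceil$ and $C_3$ large, we obtain
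$$\Big\|v(\gamma)-\sum_{n\le n_0}I_n(\tilde A,x)v_0\Big\|\le h.\tag{12}$$

Expand $\tilde A(dx_t)$ in the monomials $\gamma_t^\beta\,d\gamma^i_t$, $|\beta|\le D$. The coefficient of such a monomial has norm at most $Ch^{-1}(\Lambda/h)^{|\beta|}/\beta!$, so these norms sum to at most $e^{CD}$. Write each factor $\gamma^j_t$ as $\int_0^td\gamma^j$ and apply the shuffle rule. The sum in (12) becomes a fixed linear function $L$ of the signature up to level
$$n_0(D+1)\le Ch^{-p-1-\eta}\le N.$$
Its norm is at most $(n_0+1)e^{CDn_0}N!$, which is at most $N^{2N}$ for large $N$. ∎

*Proof of Theorem 1A.* For bounded $N$ take $\alpha=\alpha'=0$ and enlarge $C$. For large $N$, Lemma 10b and (2) give
$$\|v(\gamma)-v(\gamma')\|\le2h+N^{-N}.$$
If $\mathcal W(\gamma)$ and $\mathcal W(\gamma')$ were disjoint, Lemma 10a would make these two unit vectors orthogonal up to an error $O(h)$. This is impossible for large $N$. A common word provides the required $\alpha$ and $\alpha'$.

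When $p=1$, Lemma 13a,b gives
$$\rho(\gamma,\gamma')\le\rho(\gamma,\alpha)+\rho(\alpha,\alpha')+\rho(\alpha',\gamma')\le Ch.\tag{13}$$
This proves (3) for $\kappa=\infty$. ∎

*Proof of Corollary 5.* By [11, Chapters 8 and 9], a weakly geometric $p$-rough path is a uniform limit of lifts of Lipschitz paths with $\|\cdot\|_p\le CR$, and each level of their signatures converges. It therefore suffices to treat lifts of Lipschitz paths $\gamma,\gamma'$ that satisfy (2) with $2N^{-3N}$ on the right.

Let $y,y'$ be these lifts, regarded as paths in $E$. By Chen's identity and the shuffle rule, $S^n(y|_{[s,t]})$ is a bounded linear combination of the levels $n,\dots,n\lfloor p\rfloor$ of $S(\gamma|_{[s,t]})$. The extension theorem [20, Theorem 3.7] bounds these by $C\|\gamma|_{[s,t]}\|_p^n$. Hence $\|y\|_p\le C$, and likewise $\|y'\|_p\le C$.

Put $N'=\lfloor N/(2\lfloor p\rfloor)\rfloor$. For large $N$ the shuffle rule gives
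$$\|S_{N'}(y)-S_{N'}(y')\|\le C^NN!\,N^{-3N}\le(N')^{-3N'}.$$
Now apply Theorem 1A in $E$ at level $N'$. ∎

*Proof of Corollary 6.* Subtracting a constant, we may assume $|F|\le2$, by Lemma 13a. Take $p=R=1$ and $N$ large. For each word $w\in\bigcup_{\gamma\in\Gamma_\infty}\mathcal W(\gamma)$, choose $\gamma_w\in\Gamma_\infty$ with $w\in\mathcal W(\gamma_w)$ and put $f(w)=F(\gamma_w)$. Put $f=0$ on all other words.

By (13), $|f-F(\gamma)|\le Ch$ on $\mathcal W(\gamma)$. Regarding $f$ as a multiplication operator, Lemma 10 gives
$$F(\gamma)=\langle fv(\gamma),v(\gamma)\rangle+O(h)=\langle fLS_N(\gamma),LS_N(\gamma)\rangle+O(h).$$
By the shuffle rule, a quadratic form in $S_N(\gamma)$ is a linear functional of $S_{2N}(\gamma)$. Replacing $N$ by $\lfloor N/2\rfloor$ completes the proof. ∎

### 5.4 Paths with a regular trace

The first lemma needs no regularity assumption.

**Lemma 11.** *Let $0<\delta<1$ and $c_0>0$, and let $N$ be large enough depending on $d,\delta,c_0$. Let $\lambda$ be a closed path of length at most $3$ with*
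$$\sum_{n=1}^N|S^n(\lambda)|\le N^{-2N}.$$
*Then $\lambda$ is contractible in the open $c_0N^{-\delta}$-neighbourhood of its trace.*

*Proof.* Write $4r=c_0N^{-\delta}$. Let $\Omega$ be the neighbourhood in question, $\tilde\Omega$ its universal cover, and $\tilde\lambda$ a lift of $\lambda$. Let $Z\subset\tilde\Omega$ be the part lying over the open $2r$-neighbourhood of the trace. Balls in $\Omega$ lift isometrically, so $x-y\in\tilde\Omega$ is well defined for $x\in Z$ and $y\in\mathbb R^d$ with $|y|<2r$.

Fix an integer $q$ with $q(1-\delta)>\delta$. Choose a real even function $k\in C_c^\infty(B(0,1))$ with integral one and vanishing moments of orders $1,\dots,q$. For $0<b\le r$ put $k_b=b^{-d}k(\cdot/b)$. Define operators on $L^2(Z)$ by
$$T_if(x)=\int\partial_ik_b(y)\,f(x-y)\,dy,$$
where $f$ is extended by zero. The kernels are real and antisymmetric, so the $T_i$ are skew-adjoint. Schur's test gives $\|T_i\|\le C/b$. Take $b=C_1/N$, with $C_1$ so large that $\sqrt d\,\max_i\|T_i\|\le N/30$.

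Let $U_t$ be the unitary solution of $dU_t=-\sum_iT_iU_t\,d\lambda^i_t$ with $U_0=1$. Splitting its series at level $N$ gives
$$\|U_1-1\|\le N^NN^{-2N}+\sum_{n>N}\frac{(N/10)^n}{n!}=o(1).\tag{14}$$

Fix $\phi\in C_c^\infty(B(0,1))$ with $\|\phi\|_2=1$. Let $\phi_t\in L^2(Z)$ be the lift of $r^{-d/2}\phi((\cdot-\lambda_t)/r)$ to the ball about $\tilde\lambda_t$. Then $d\phi_t=-\sum_i\partial_i\phi_t\,d\lambda^i_t$. The moment conditions give
$$\|(T_i-\partial_i)\phi_t\|_2\le Cr^{-1}(b/r)^q\le CN^{\delta-q(1-\delta)}=o(1).$$
Since
$$d(U_t^{-1}\phi_t)=U_t^{-1}\sum_i(T_i-\partial_i)\phi_t\,d\lambda^i_t,$$
we obtain $\|\phi_1-U_1\phi_0\|_2=o(1)$. Together with (14) this gives $\|\phi_1-\phi_0\|_2=o(1)$.

If $\tilde\lambda_1\ne\tilde\lambda_0$, the unit vectors $\phi_0$ and $\phi_1$ have disjoint supports. For large $N$ the lift is therefore closed. ∎

**Lemma 12.** *Let $K\subset\mathbb R^d$ be compact and connected, with $\mathcal H^1(K\cap B(x,s))\le\kappa s$ for all balls. For every $h>0$ there is a $C$-Lipschitz map $\Phi$ from the $ch$-neighbourhood of $K$ into $G_h$ that fixes points of $G_h$ and moves no point by more than $\sqrt d\,h$. The constants $c,C$ depend only on $d$ and $\kappa$.*

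*Proof.* By scaling we may take $h=1$. A ball of radius $s/2$ centred on $K$ either contains $K$ or meets it in length at least $s/2$. By considering maximal $s$-separated sets we see that, for $s\le1$, the part of $K$ in any ball of radius $2\sqrt d$ is covered by $C/s$ balls of radius $s$.

For $m=d,\dots,1$ we construct an $L_m$-Lipschitz map $\Phi_m$ from the $c_m$-neighbourhood of $K$ into the $m$-skeleton of the unit cubical grid. It will keep each point in every closed cube containing it. We start with $\Phi_d=\mathrm{id}$ and $L_d=c_d=1$.

Let $m\ge2$ and let $F$ be an $m$-dimensional face. The set $\Phi_m(K)\cap F$ is covered by $C/s$ balls of radius $L_ms$. Its $L_ms$-neighbourhood in $F$ therefore has $m$-dimensional volume at most $CL_m^ms^{m-1}$. For a small $s=s(d,\kappa,L_m)$, there is thus a point $z_F$ in the middle half of $F$ at distance at least $L_ms$ from $\Phi_m(K)$.

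On each face $F$, project radially from $z_F$ onto $\partial F$. Outside the balls $B(z_F,L_ms/2)$ these projections are uniformly Lipschitz, and they move $x\in F$ by at most $C\operatorname{dist}(x,\partial F)$. Every other $m$-face is at distance at least $\operatorname{dist}(x,\partial F)$ from $x$, so the projections combine to a single Lipschitz map. Compose this map with $\Phi_m$, and take $c_{m-1}=\min(c_m,s/2)$. Finally put $\Phi=\Phi_1$. ∎

*Proof of Theorem 1B.* We may assume that $N$ is large. Let $y=\gamma'_1-\gamma_1$, so that $|y|\le N^{-3N}$. Let $\bar\gamma$ be $\gamma$ followed by the segment with increment $y$, parametrised so that $\|\bar\gamma-\gamma\|_\infty\le h$. Let $\lambda$ be $\bar\gamma$ followed by $\gamma'$ run backwards. Then
$$S(\lambda)-1=\big(S(\gamma)\otimes e^{y}-S(\gamma')\big)\otimes S(\gamma')^{-1}.$$
The sum of the norms of the levels $n\le N$ is submultiplicative. Hence (2) implies
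$$\sum_{n=1}^N|S^n(\lambda)|\le CN^{1-3N}\le N^{-2N}.$$

The trace of $\lambda$ satisfies the hypothesis of Lemma 12 with constant $2\kappa+2$. Let $\Phi$ be the resulting map. By Lemma 11, $\lambda$ is contractible in the domain of $\Phi$, so $\Phi\circ\lambda$ is contractible in $G_h$. The paths $\alpha=\Phi\circ\bar\gamma$ and $\alpha'=\Phi\circ\gamma'$ are therefore equivalent. They have length at most $C$, and lie within $Ch$ of $\gamma$ and $\gamma'$ respectively. Now (3) follows as in (13). ∎

### 5.5 Posterior asymptotics: proof of Theorem 4

By Markov's inequality and (6), the event $\{\varepsilon\|\mathbb W_N\|\le\sqrt\varepsilon\}$ has probability at least $1-\varepsilon m_N\ge1-\sqrt\varepsilon$. We work on this event.

Some $\gamma\in\mathcal N$ satisfies $\|Y_N-S_N(\gamma)\|\le2\sqrt\varepsilon$. On the other hand, every element of
$$\mathcal B=\{\gamma\in\mathcal N:\|S_N(\gamma)-S_N(\gamma^*)\|>4\sqrt\varepsilon\}$$
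satisfies $\|Y_N-S_N(\gamma)\|>3\sqrt\varepsilon$. Thus $\hat\gamma\notin\mathcal B$. By (6) and (7),
$$\Pi(\mathcal B\mid Y_N)\le|\mathcal N|\,e^{-5/(2\varepsilon)}\le e^{-1/\varepsilon}.$$
For small $\varepsilon$ we have $4\sqrt\varepsilon\le N^{-3N}$, again by (6). So (3) gives $\rho(\gamma,\gamma^*)\le CN^{-\delta}$ for every $\gamma\in\mathcal N\setminus\mathcal B$. ∎

### 5.6 Proof of the lower bound, Theorem 3

We use two rapidly oscillating graphs that differ only in phase. A complex shift of the phase, as in the theory of exponentially accurate averaging (cf. [24]), shows that their signatures are very close.

Let $M$ be a large integer, and let $k$ be the even integer in $[4\log M,4\log M+2)$. Put
$$a(u)=(1-u^k)^M,\qquad y_\varphi(u)=\frac{a(u)\sin(Mu+\varphi)}{M},$$
$$\gamma^\varphi_t=\tfrac15\big(u+1,\ y_\varphi(u),\ 0,\dots,0\big),\qquad u=2t-1.$$
For real $u\in[-1,1]$ we have $|a'(u)|/M=k|u|^{k-1}(1-u^k)^{M-1}$. This is at most $k2^{1-k}$ if $|u|\le1/2$, and at most $2k/M$ otherwise. Thus $|y_\varphi'|\le2$ for real $\varphi$ and large $M$, and so $\gamma^\varphi\in\Gamma_5$.

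*Separation.* Let $\psi$ be smooth, with $|\psi|,|\psi'|\le1$ and $\psi(y)=y$ near $0$. Apply Lemma 13c to $\omega=\sin(M(5x_1-1))\,\psi(x_2)\,dx_1$. Since $a\ge1/2$ on $[-1/2,1/2]$,
$$\rho(\gamma^0,\gamma^\pi)\ge\frac{2}{25M}\int_{-1}^1a(u)\sin^2(Mu)\,du\ge\frac cM.\tag{15}$$

*Closeness of the signatures.* The function $\varphi\mapsto S(\gamma^\varphi)$ extends to an entire, $2\pi$-periodic function with values in the complexification of $\mathbb H$. Its coordinates are iterated integrals of holomorphic one-forms in the single variable $u$. They may therefore be computed along any contour from $-1$ to $1$.

Put $\sigma=1/(100k)$. For $\operatorname{Im}\varphi=-M\sigma$ use the polygonal contour through $-1$, $-1+i\sigma$, $1+i\sigma$ and $1$.

On the horizontal side, $Mu+\varphi$ is real. There are two cases.

- If $|\operatorname{Re}u|\le1/2$, then $|u|^k\le0.6^k\le M^{-2}$.
- If $|\operatorname{Re}u|\ge1/2$, then $|u^k|\le1.02$ and $|\arg u^k|\le0.02$, so $|1-u^k|\le1$.

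In both cases $|a|\le2$ and $|a'|\le CMk$.

On the vertical sides, $|1-u^k|\le(1+\sigma)^k-1\le0.02$, while the sine and cosine of $Mu+\varphi$ are at most $e^{M\sigma}$ in modulus.

Consequently $|y'_\varphi|\le Ck$ on the whole contour. The corresponding curve in $\mathbb C^d$ has length at most $Ck$, and so $\|S(\gamma^\varphi)\|\le e^{Ck}\le M^C$. The reflected contour gives the same bound for $\operatorname{Im}\varphi=M\sigma$. The $j$-th Fourier coefficient of $\varphi\mapsto S(\gamma^\varphi)$ thus has norm at most $M^Ce^{-|j|M\sigma}$. Summing over $j\ne0$,
$$\|S(\gamma^0)-S(\gamma^\pi)\|\le\exp(-cM/\log M)\tag{16}$$
for large $M$.

*Testing.* Take $M=\lceil C_1\log(1/\varepsilon)\log\log(1/\varepsilon)\rceil$, with $C_1$ so large that the right side of (16) is at most $\varepsilon^2$. The Kullback–Leibler divergence between the two laws is
$$\frac{\|S(\gamma^0)-S(\gamma^\pi)\|^2}{2\varepsilon^2}\to0.$$
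By Pinsker's inequality their total variation distance tends to zero as well.

For any estimator, the events $\{\rho(\tilde\gamma,\gamma^\varphi)\le c/(3M)\}$ with $\varphi=0$ and $\varphi=\pi$ are disjoint, by (15). One of them therefore has probability at most $1/2+o(1)$ under the corresponding law. This proves Theorem 3. ∎

If instead we take $M=\lceil C_1N\log^2N\rceil$, the pair satisfies (2) and has $\rho(\gamma^0,\gamma^\pi)\ge c/(N\log^2N)$. This is the claim made in Remark 3.

## Appendix A. The area distance

Homotopies can be concatenated and reversed, so $\rho$ is a pseudo-metric.

**Lemma 13.** *Let $\gamma,\gamma'$ be paths.*

*a. If both have length at most $\ell$, then $\rho(\gamma,\gamma')\le(1+\ell)\|\gamma-\gamma'\|_\infty$.*

*b. If they are equivalent paths in $G_h$, then $\rho(\gamma,\gamma')=0$.*

*c. If $\omega$ is a smooth one-form with $|\omega|\le1$ and $|d\omega|\le1$, then $\big|\int_\gamma\omega-\int_{\gamma'}\omega\big|\le\rho(\gamma,\gamma')$.*

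*d. $\rho(\gamma,\gamma')=0$ if and only if $S(\gamma)=S(\gamma')$.*

*Proof.* For (a), use the linear homotopy.

For (b), lift both paths to the covering tree, where they have the same endpoints. Join points with the same time parameter by geodesics. This homotopy is Lipschitz. Its projection has image in $G_h$, and so has zero area.

Part (c) is Stokes' theorem.

For (d), equal signatures imply $\rho=0$ by (3), after rescaling. For the converse, let $T$ be a linear map from $\mathbb R^d$ to skew-Hermitian matrices. For a smooth homotopy $H$, let $U(s,t)$ solve $\partial_tU=T(\partial_tH)U$ with $U(s,0)=1$. Then
$$\partial_t\Big(U^{-1}\big(\partial_sU-T(\partial_sH)U\big)\Big)=U^{-1}\big[T(\partial_tH),T(\partial_sH)\big]U.$$
Hence $\|U(1,1)-U(0,1)\|$ is at most $C_T$ times the cost of $H$ in (1). By mollification the same holds for Lipschitz $H$.

If $\rho(\gamma,\gamma')=0$, the two paths thus have the same development for all skew-Hermitian $T$. By analyticity this extends to all complex matrices. Strictly triangular matrices then pick out each coordinate of the signature. ∎

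## Appendix B. Notation index

- $S^n$, $S_N$, $S$: the $n$-th level, the levels up to $N$, and the full signature.
- $\mathbb H$: the Hilbert space containing signatures.
- $\Gamma_\kappa$, $\delta_\kappa$: the parameter spaces and their exponents.
- $\rho$: the area distance (1).
- $\|\cdot\|_p$: the rough path norm.
- $G_h$: the grid of mesh $h$.
- $\mathbb F$, $z$: the free group and its endpoint map.
- $Q$, $A$: the field of projections and its connection.
- $I_n$, $U$: iterated integrals of a connection and their sum.
- $v(\gamma)$, $\mathcal W(\gamma)$: the transported vector and the words that follow $\gamma$.
- $Y$, $P^\gamma_\varepsilon$, $\Pi$: the data, their law and the prior.
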